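\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheoremstyle{statement}{1em}{1em}{\itshape}{}{\bfseries}{. ---}{0.5em}{}
\theoremstyle{statement}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\swapnumbers
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}

\newcommand{\parref}[1]{\textbf{\ref{#1}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Alb}{\mathbf{Alb}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Jac}{\mathbf{Jac}}
\newcommand{\PicS}{\mathbf{Pic}^0_{S,\mathrm{red}}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
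\DeclareMathOperator{\proj}{proj}

\title{Scrolls and the intermediate Jacobian of a \(q\)-bic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Cheng says that the Abel--Jacobi map of a smooth \(q\)-bic
threefold, from the Albanese variety of its surface of lines to its
intermediate Jacobian, is a purely inseparable isogeny. We give a short proof
by elementary intersection theory. It uses no \'etale cohomology,
Deligne--Lusztig theory, or \(K\)-theory, and it constructs the intermediate
Jacobian along the way. The main step joins an arbitrary curve to a Hermitian
line by a scroll on which the equation of the threefold factors completely.
\end{abstract}

\maketitle

\section*{Introduction}

To compare a curve in a cubic threefold with lines, one passes a ruled surface
through the curve and looks at the residual intersection. In higher degree, the
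residual curve is usually worse than the original. Suppose, however, that \(q\)
is a power of the characteristic and that
\[
X = \mathrm{V}\Big(\sum\nolimits_{i,j=0}^4 a_{ij} v_i^q v_j\Big) \subset \PP^4
\]
is a \emph{\(q\)-bic threefold}. A tangent line to \(X\) then has contact of
order at least \(q\), which leaves room for just one more point of
intersection. So a scroll of tangent lines has a residual curve that can be
controlled. This note uses one such scroll to reprove the analogue of the
Clemens--Griffiths theorem \cite[Theorem 11.19]{CG} obtained by Cheng in
\cite{thesis}.

\subsection*{Main results}
Assume \(X\) is smooth. Let \(S\) be its Fano scheme of lines and let
\(\LL \subset S \times X\) be the universal line. In suitable coordinates,
\(X\) is the Fermat threefold of degree \(q+1\), and its \emph{Hermitian}
points and lines are those defined over \(\FF_{q^2}\): see
\parref{coordinates}. A Hermitian line \(\ell_0 \subset X\) carries \(q^2+1\)
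Hermitian points \(x_0,\ldots,x_{q^2}\), and the lines of \(X\) through \(x_i\)
form a smooth \(q\)-bic curve \(C_i\). Set
\[
\nu \colon \coprod\nolimits_{i=0}^{q^2} C_i \to S
\quad\text{and}\quad
\JJ \coloneqq \prod\nolimits_{i=0}^{q^2} \Jac_{C_i}.
\]
The \emph{intermediate Jacobian} \(\Ab^2_X\) is the target of the universal
regular homomorphism out of \(\CH^2(X)_\alg\), the group of algebraically
trivial \(1\)-cycles modulo rational equivalence: see \parref{regular}. The
theorem to be proved is \cite[4.7.21]{thesis}:

\begin{IntroTheorem}[Cheng]\label{theorem-isogeny}
The scheme \(S\) is a smooth irreducible projective surface, \(\Ab^2_X\)
exists, and \(\LL_* \colon \Alb_S \to \Ab^2_X\) is a purely inseparable
isogeny. In fact, for every Hermitian line \(\ell_0 \subset X\), all four
arrows in
\[
\JJ \xrightarrow{\nu_*}
\Alb_S \xrightarrow{\LL_*}
\Ab^2_X \xrightarrow{\LL^*}
\PicS \xrightarrow{\nu^*}
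\JJ
\]
are purely inseparable isogenies.
\end{IntroTheorem}

It will be deduced from a computation of the Chow group itself:

\begin{IntroTheorem}\label{theorem-chow}
The group homomorphisms
\[
\alpha \coloneqq \LL_*\nu_* \colon \JJ(\kk) \to \CH^2(X)_\alg
\quad\text{and}\quad
\psi \coloneqq \nu^*\LL^* \colon \CH^2(X)_\alg \to \JJ(\kk)
\]
satisfy \(\psi\alpha = -q\) and \(\alpha\psi = -q\), and both are isomorphisms.
\end{IntroTheorem}

See \parref{planes} and \parref{scroll} for the two identities. The first comes
from intersecting \(X\) with a plane, and the second from intersecting it with
a scroll.

\subsection*{Comments on the literature}
The curves \(C_i\) and the four arrows are taken from \cite[\S4.7]{thesis}, as
is the idea of computing their composite and then appealing to
supersingularity. That computation bounds the three middle abelian varieties
from below. The hard part is to bound them from above. For \(\Alb_S\), Cheng
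relates a blowup of \(S\) to a Deligne--Lusztig surface by purely inseparable
maps and uses Rodier's calculation \cite{Rodier} of the zeta function of that
surface. For \(\Ab^2_X\), he uses Murre's theorem \cite{Murre, Kahn}, which
rests on the Merkurjev--Suslin theorem, that \(\Ab_X^2\) exists and has
dimension at most \(b_3(X)/2\). The later paper \cite{fano} extends the theorem
to all odd dimensions. It again obtains Betti numbers from Deligne--Lusztig
theory, and it takes the existence of the intermediate Jacobian from work of
Fakhruddin. We know of no other proof.

Here both upper bounds come from projective geometry. The \(C_i\) together form
the support of a hyperplane section of \(S\), so they generate \(\Alb_S\) by a
classical Lefschetz-type argument. This divisor already appears in
\cite[4.7.11]{thesis}, where it is identified by comparing degrees. That the
\(C_i\) also generate \(\CH^2(X)_\alg\) follows from the scroll relation
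\parref{scroll}, which is the main new ingredient. Its closest precedent is
Shen's relation between two curves in a cubic and their secant lines
\cite[Theorem 4.2(b)]{Shen}: for \(q = 2\), the formula in \parref{scroll} is
Shen's formula with one of the curves equal to \(\ell_0\). Tangent lines
meeting a fixed line also underlie the unirationality constructions of
\cite[Appendix B]{CG} and \cite[\S2.5]{thesis}. Lemma \parref{frobenius} is a
well-known property of Hermitian curves, see \cite{RS}, and the proof of
\parref{existence} is a variant of the standard construction of universal
regular homomorphisms, see \cite{Murre}.

No result of \cite{thesis} or \cite{fano} is assumed. The outside inputs are
the Lang--Steinberg theorem, used only to choose coordinates, Chow's moving
lemma, and the basic properties of Chow groups and of Albanese and Picard
varieties. We do not treat the other topics of \cite{thesis}, such as the
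coherent cohomology of \(S\), or the question raised there of whether \(\LL_*\)
is an isomorphism.

\subsection*{Outline}
Section \parref{section-lines} describes the lines meeting \(\ell_0\) and shows
that \(\nu_*\) is surjective. Section \parref{section-cycles} proves Theorem
\parref{theorem-chow}. Section \parref{section-jacobian} deduces Theorem
\parref{theorem-isogeny}.

\subsection*{Notation and conventions}
As in \cite[Chapter 4]{thesis}, the ground field \(\kk\) is algebraically
closed of characteristic \(p > 0\), and \(q = p^e\) with \(e \geq 1\).
Projective spaces and bundles parameterize one-dimensional subspaces. The
hyperplane class of \(X\) is written \(h\). A homomorphism of abelian varieties
is a purely inseparable isogeny if and only if it is bijective on
\(\kk\)-points.

\section{Lines and cones}\label{section-lines}

This Section sets up the geometry around a Hermitian line. Its two conclusions
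are that multiplication by \(q\) is bijective on \(\JJ(\kk)\), see
\parref{frobenius}, and that \(\JJ\) surjects onto \(\Alb_S\), see
\parref{albanese}.

\subsection{Hermitian coordinates}\label{coordinates}
Let \(V \coloneqq \kk^5\) and \(\beta(u,v) \coloneqq \sum a_{ij} u_i^q v_j\),
so that \(X \subset \PP V\) has equation \(f(v) \coloneqq \beta(v,v)\). The
differential of \(f\) at \(v\) is \(\beta(v,-)\), so smoothness of \(X\) means
that \((a_{ij})\) is invertible.

The Lang--Steinberg theorem \cite[Theorem 10.1]{Steinberg} says that if \(F\)
is a surjective endomorphism of a connected linear algebraic group with
finitely many fixed points, then \(g \mapsto F(g)^{-1}g\) is surjective. Apply
it to \(\mathbf{GL}_5\), with \(F(g)\) the inverse transpose of the entrywise
\(q\)-th power of \(g\). This gives coordinates in which
\(\beta(u,v) = \sum u_i^q v_i\). Let \(\phi \colon V \to V\) raise these
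coordinates to the power \(q^2\). Then
\begin{equation}\label{symmetry}
\beta(v,\phi(u)) = \beta(u,v)^q
\quad\text{for all}\; u,v \in V.
\end{equation}
A vector \(u\) is called \emph{Hermitian} if \(\beta(v,u) = \beta(u,v)^q\) for
all \(v\), and a subspace is \emph{Hermitian} if such vectors span it. By
\eqref{symmetry}, this just means that the vector or subspace is defined over
\(\FF_{q^2}\). The threefold \(X\) does contain Hermitian lines: take the span
of \((1,\zeta,0,0,0)\) and \((0,0,1,\zeta,0)\), where \(\zeta^{q+1} = -1\).

A Hermitian subspace \(W \subset V\) has the same left and right orthogonal,
\[
W^\perp \coloneqq \{v \mid \beta(W,v) = 0\} = \{v \mid \beta(v,W) = 0\},
\]
and this is Hermitian of codimension \(\dim W\). If \(\beta\) vanishes on
\(W\), then it induces a nondegenerate form on \(W^\perp/W\), which is defined
over \(\FF_{q^2}\) and again satisfies \eqref{symmetry}.

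All the calculations below use the expansion
\begin{equation}\label{expansion}
f(su + tv) =
s^{q+1}\beta(u,u) + s^qt\,\beta(u,v) + st^q\beta(v,u) + t^{q+1}\beta(v,v).
\end{equation}
Its four monomials are distinct, so a line \(\PP W\) lies in \(X\) exactly when
\(\beta\) vanishes on \(W\).

\subsection{Cones}\label{cones}
From now on, fix a Hermitian line \(\ell_0 = \PP U \subset X\), with Hermitian
points \(x_0,\ldots,x_{q^2}\). The tangent hyperplane to \(X\) at \(x_i\) is
\(H_i \coloneqq \PP(x_i^\perp)\). The restriction of \(f\) to \(x_i^\perp\)
factors through \(x_i^\perp/x_i\). Hence the scheme \(X \cap H_i\) is the cone
with vertex \(x_i\) over a smooth \(q\)-bic plane curve
\[
C_i \subset \PP(x_i^\perp/x_i).
\]
Write \(\ell_c\) for the ruling over \(c \in C_i\). Then \(c \mapsto [\ell_c]\)
is a closed immersion \(\nu_i \colon C_i \to S\). Its image consists of all the
lines of \(X\) through \(x_i\), since any such line lies in \(H_i\).

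Any two of the \(H_i\) meet in the plane \(\Pi \coloneqq \PP(U^\perp)\). The
form on the one-dimensional space \(U^\perp/U\) is nonzero, so
\begin{equation}\label{plane}
X \cap \Pi = \ell_0 \quad\text{as sets.}
\end{equation}

\begin{Lemma}\label{frobenius}
The \(q^2\)-power Frobenius acts on \(\Jac_{C_i}(\kk)\) as \(-q\). In
particular, multiplication by \(q\) is bijective on \(\JJ(\kk)\).
\end{Lemma}

\begin{proof}
Let \(c = [u] \in C_i\) be a point not defined over \(\FF_{q^2}\). Then
\(\phi(c)\) is another point of \(C_i\), and \(\beta(u,\phi(u)) = 0\) by
\eqref{symmetry}. So \eqref{expansion} reads
\(f(su + t\phi(u)) = st^q\beta(\phi(u),u)\). This is nonzero because \(C_i\)
contains no line. Thus \(qc + \phi(c)\) is a line section of \(C_i\), and its
class does not depend on \(c\). Any divisor can be moved off a finite set, so
differences of such points generate \(\Jac_{C_i}(\kk)\). This gives the first
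claim. The second follows because Frobenius acts through an automorphism of the
field \(\kk\).
\end{proof}

\begin{Lemma}\label{hyperplane}
The union \(D \coloneqq \bigcup_i \nu_i(C_i)\) is connected, and it is the
support of a hyperplane section of \(S\) in its Pl\"ucker embedding.
\end{Lemma}

\begin{proof}
Each \(\nu_i(C_i)\) contains \([\ell_0]\), so \(D\) is connected. The lines in
\(\PP V\) meeting the plane \(\Pi\) form a hyperplane section of the
Grassmannian. By \eqref{plane}, it therefore suffices to show that if a line
\(\ell \neq \ell_0\) of \(X\) meets \(\ell_0\) at \([u]\), then \([u]\) is
Hermitian. Pick \([v] \in \ell \setminus \ell_0\). Then \([v] \notin \Pi\), so
\(\beta(v,-)\) is a nonzero linear form on the two-dimensional space \(U\).
Since \(\beta(v,u) = \beta(u,v) = 0\), this form kills \(u\) and, by
\eqref{symmetry}, also \(\phi(u)\). Hence \([\phi(u)] = [u]\).
\end{proof}

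\begin{Proposition}\label{albanese}
The scheme \(S\) is a smooth irreducible projective surface, and the
homomorphism \(\nu_* \colon \JJ \to \Alb_S\) induced by the \(\nu_i\) is
surjective.
\end{Proposition}

\begin{proof}
Linearly independent pairs \((u,v)\) form a \(\mathbf{GL}_2\)-torsor over the
Grassmannian of lines. The preimage of \(S\) is cut out by the four
coefficients in \eqref{expansion}. Their differentials \(\beta(u,du)\),
\(\beta(u,dv)\), \(\beta(v,du)\), \(\beta(v,dv)\) are linearly independent,
because \(\beta(u,-)\) and \(\beta(v,-)\) are. So the projective scheme \(S\)
is smooth of pure dimension \(10 - 4 - 4 = 2\). Each of its components meets
the hyperplane section \(D\), which is connected. Thus \(S\) is irreducible.

Base the Albanese morphism at \([\ell_0]\) and let
\(g \colon S \to B \coloneqq \Alb_S/\nu_*(\JJ)\) be the induced map, so that
\(g(D) = \{0\}\). Suppose \(B \neq 0\). Then \(g(S)\) has positive dimension,
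since it generates \(B\). Take a very ample divisor on \(B\) that avoids \(0\).
It meets \(g(S)\), so its preimage is a projective curve in \(S\) disjoint from
\(D\). This contradicts \parref{hyperplane}.
\end{proof}

\section{One-cycles}\label{section-cycles}

This Section proves Theorem \parref{theorem-chow}. The maps \(\alpha\) and
\(\psi\) are made explicit in \parref{correspondences}, and their two
composites are computed in \parref{planes} and \parref{scroll}.

\subsection{The correspondences}\label{correspondences}
The universal line \(\LL\) acts on Chow groups by
\(\LL_* = \pr_{X,*}\pr_S^*\) and \(\LL^* = \pr_{S,*}\pr_X^*\). Set
\[
\alpha_i \coloneqq \LL_*\nu_{i,*} \colon \Pic(C_i) \to \CH^2(X)
\quad\text{and}\quad
\psi_i \coloneqq \nu_i^*\LL^* \colon \CH^2(X) \to \Pic(C_i).
\]
These maps respect algebraic equivalence. On algebraically trivial classes,
they are the components of \(\alpha\) and \(\psi\). By definition,
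\(\alpha_i(c) = [\ell_c]\). As for \(\psi_i\), let
\(\proj_i \colon (X \cap H_i) \setminus \{x_i\} \to C_i\) be projection from
the vertex. Then for every integral curve \(\gamma \subset X\),
\begin{equation}\label{psi}
\psi_i[\gamma] = \proj_{i,*}(\gamma \cdot H_i)
\quad\text{provided}\; x_i \notin \gamma \;\text{and}\; \gamma \not\subset H_i.
\end{equation}
Indeed, let \(\pi\) and \(\rho\) be the projections of the ruled surface
\(\LL \times_S C_i\) to \(C_i\) and \(X\). As \(\pr_S\) is flat and proper,
base change \cite[Theorem 6.2]{Fulton} gives \(\psi_i = \pi_*\rho^*\). Over the
neighbourhood \(X \setminus \{x_i\}\) of \(\gamma\), the map \(\rho\) is the
inclusion of the divisor cut out by \(H_i\), and \(\pi\) is \(\proj_i\).

\begin{Proposition}\label{planes}
The composite \(\psi\alpha\) is multiplication by \(-q\) on \(\JJ(\kk)\).
\end{Proposition}

\begin{proof}
Let \(c \in C_i\) be a point with \(\ell_c \neq \ell_0\). Differences of such
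points generate \(\Jac_{C_i}(\kk)\). So it suffices to show that
\(\psi_j[\ell_c]\), for \(j \neq i\), and \(\psi_i[\ell_c] + qc\) do not depend
on \(c\).

Let \(j \neq i\). Since \(\ell_c \subset H_i\) and \(H_i \cap H_j = \Pi\), it
follows from \eqref{plane} that \(\ell_c \not\subset H_j\). So \(\ell_c\) meets
\(H_j\) only at \(x_i\), and \eqref{psi} gives
\(\psi_j[\ell_c] = \proj_j(x_i)\).

Next, choose a plane \(P\) with \(P \cap H_i = \ell_c\). It is transverse to
\(X\) at \(x_i\), so \(X \cap P\) is a plane curve of degree \(q+1\) that is
smooth at \(x_i\). Thus \(h^2 = [\ell_c] + [\gamma]\), where \(\gamma\) is an
effective cycle of degree \(q\) in \(P\) that avoids \(x_i\). No component of
\(\gamma\) lies in \(H_i\), and \(\gamma \cdot H_i\) is a zero-cycle of degree
\(q\) on \(\ell_c \setminus \{x_i\}\). So \(\psi_i[\gamma] = qc\) by
\eqref{psi}, and \(\psi_i[\ell_c] + qc = \psi_i(h^2)\).
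\end{proof}

For the other composite, join each point of a curve to the point where its
tangent hyperplane to \(X\) meets \(\ell_0\):

\begin{Proposition}\label{scroll}
Every class \(z \in \CH^2(X)\) of degree \(d\) satisfies
\[
qz + qd\,[\ell_0] + \sum\nolimits_{i=0}^{q^2} \alpha_i\psi_i(z) = (q+1)d\,h^2.
\]
In particular, \(\alpha\psi\) is multiplication by \(-q\) on \(\CH^2(X)_\alg\).
\end{Proposition}

\begin{proof}
Chow's moving lemma \cite[\S11.4]{Fulton} says that on a smooth projective
variety, every cycle class has a representative meeting a given subvariety
properly. Curves in a threefold meet properly only if they are disjoint. So, by
linearity, assume that \(z\) is the class of an integral curve \(\gamma\)
disjoint from \(\ell_0\). By \eqref{plane}, \(\gamma\) misses \(\Pi\). It
follows that \(\gamma\) lies in no \(H_i\), since every curve in
\(H_i \cong \PP^3\) meets the plane \(\Pi\).

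Choose a basis \(e_0,e_1\) of \(U\) consisting of Hermitian vectors. For
\(v \in V\), set
\[
y_0 \coloneqq \beta(e_0,v), \quad
y_1 \coloneqq \beta(e_1,v), \quad\text{and}\quad
a(v) \coloneqq y_1^q e_0 - y_0^q e_1 \in U.
\]
The linear forms \(y_0\) and \(y_1\) cut out \(\Pi\). Since
\(\beta(v,e_j) = y_j^q\),
\begin{equation}\label{key}
\beta(v,a(v)) = 0
\quad\text{and}\quad
\beta(a(v),v) = y_0y_1^{q^2} - y_0^{q^2}y_1.
\end{equation}
Up to a nonzero scalar, the last polynomial is the product of the \(q^2+1\)
linear forms
\[
\lambda_0^q y_0 + \lambda_1^q y_1 = \beta(\lambda_0e_0 + \lambda_1e_1, v)
\quad\text{for}\; (\lambda_0:\lambda_1) \in \PP^1(\FF_{q^2}).
\]
Its divisor is therefore \(H_0 + \cdots + H_{q^2}\).

Let \(\Gamma\) be the normalization of \(\gamma\), and let
\(\mathcal{M} \subset V \otimes \sO_\Gamma\) be the pullback of \(\sO(-1)\).
For \([v] \in \gamma\), the vectors \(v\) and \(a(v)\) are linearly
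independent, as \(v \notin U\) and \(0 \neq a(v) \in U\). Since \(a\) is
homogeneous of degree \(q\), there is a morphism
\[
\sigma \colon
\Sigma \coloneqq \PP(\mathcal{M} \oplus \mathcal{M}^{\otimes q}) \to \PP V,
\qquad
[sv + tv^{\otimes q}] \mapsto [sv + t\,a(v)],
\]
where \(v\) is any local generator of \(\mathcal{M}\). By \eqref{expansion} and
\eqref{key},
\[
\sigma^*f = s\,t^q\,\big(y_0y_1^{q^2} - y_0^{q^2}y_1\big).
\]
So \(\sigma^*X\) is a divisor on \(\Sigma\) with three parts, which push
forward to \(X\) as follows.
\begin{itemize}
\item The section \(t = 0\) appears with multiplicity \(q\) and maps
birationally onto \(\gamma\). It contributes \(qz\).
\item The section \(s = 0\) maps to \(\ell_0\), and \(\sO(1)\) pulls back on it
to \(\mathcal{M}^{\otimes -q}\). It contributes \(qd\,[\ell_0]\).
\item The rest consists of the fibres of \(\Sigma\) over the divisors
\(H_i|_\Gamma\). If \([v] \in \gamma \cap H_i\), then the nonzero linear form
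\(\beta(v,-)\) on \(U\) kills both \(x_i\) and \(a(v)\), so \([a(v)] = x_i\).
The corresponding fibre thus maps isomorphically onto the line joining \(x_i\)
to \([v]\). By \eqref{psi}, these fibres contribute
\(\sum_i \alpha_i\psi_i(z)\).
\end{itemize}
By the projection formula \cite[Proposition 2.3(c) and \S2.6]{Fulton}, the sum
of the three contributions is the restriction to \(X\) of
\(\sigma_*[\Sigma] \in \CH_2(\PP V)\). This group is generated by the class of
a plane, so the sum is \(mh^2\) for an integer \(m\). Taking degrees gives
\(m(q+1) = 2qd + (q^2+1)d\), so \(m = (q+1)d\).
\end{proof}

\begin{proof}[Proof of Theorem \parref{theorem-chow}]
The two identities are \parref{planes} and \parref{scroll}. By
\parref{frobenius}, \(\psi\alpha = -q\) is bijective, so \(\alpha\) is
injective. The group \(\CH^2(X)_\alg\) is generated by homomorphic images of
Jacobians of curves \cite[Example 10.3.2]{Fulton}, so it is divisible. Hence
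\(\alpha\psi = -q\) is surjective, and so is \(\alpha\). Thus \(\alpha\) is
bijective, and then so is \(\psi\).
\end{proof}

\section{The intermediate Jacobian}\label{section-jacobian}

What remains is formal. The intermediate Jacobian is constructed as a quotient
of \(\JJ\) in \parref{existence}, and Theorem \parref{theorem-isogeny} follows.

\subsection{Regular homomorphisms}\label{regular}
Let \(A\) be an abelian variety. Following \cite{Murre}, call a homomorphism
\(r \colon \CH^2(X)_\alg \to A(\kk)\) \emph{regular} if the map
\(t \mapsto r(Z_t - Z_{t_0})\) comes from a morphism \(T \to A\) whenever \(T\)
is a smooth connected projective variety, \(t_0 \in T(\kk)\), and
\(Z \in \CH^2(T \times X)\). It is \emph{universal} if every regular
homomorphism factors through it by a unique homomorphism of abelian varieties.
In that case, \(A\) is by definition \(\Ab_X^2\).

Taking \(T = S\) and \(Z = \LL\) shows that any regular \(r\) induces a
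homomorphism \(\Alb_S \to A\). Write \(r_\JJ \colon \JJ \to A\) for its
composite with \(\nu_*\), which acts on \(\kk\)-points as \(r\alpha\). For the
universal \(r\), the induced homomorphism is
\(\LL_* \colon \Alb_S \to \Ab_X^2\).

The map \(\LL^* \colon \CH^2(X)_\alg \to \PicS(\kk)\) is regular: composing the
correspondences \(Z\) and \(\LL\) gives a line bundle on \(T \times S\) whose
restriction to \(\{t\} \times S\) is \(\LL^*(Z_t)\). The universal property
then provides \(\LL^* \colon \Ab_X^2 \to \PicS\).

\begin{Proposition}\label{existence}
A universal regular homomorphism exists, and
\(\LL_*\nu_* \colon \JJ \to \Ab_X^2\) is surjective.
\end{Proposition}

\begin{proof}
If \(r\) and \(r'\) are regular, then so is \((r,r')\). Hence the subgroup
schemes \(\ker(r_\JJ) \subseteq \JJ\), for \(r\) regular, are closed under
finite intersections. As \(\JJ\) is noetherian, there is a regular \(r\), with
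target \(A\) say, such that \(K \coloneqq \ker(r_\JJ)\) is contained in all the
others.

Since \(\alpha\) is surjective, \(r\) takes values in the abelian subvariety
\(r_\JJ(\JJ) \cong \JJ/K\) of \(A\). It is still regular with this smaller
target, because the parameter varieties \(T\) are reduced. So assume that
\(r_\JJ\) is the quotient map \(\JJ \to A = \JJ/K\). Let \(r'\) be any regular
homomorphism, with target \(A'\). As \(K \subseteq \ker(r'_\JJ)\), there is a
unique homomorphism \(g \colon A \to A'\) with \(g r_\JJ = r'_\JJ\). By
surjectivity of \(\alpha\) again, this equation is equivalent to \(gr = r'\).
Thus \(r\) is universal, and \(\LL_*\nu_* = r_\JJ\) is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \parref{theorem-isogeny}]
Hermitian lines exist by \parref{coordinates}, and \(\ell_0\) was an arbitrary
one. In view of \parref{albanese} and \parref{existence}, it remains to show
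that the four arrows are bijective on \(\kk\)-points. Their composite is
\(\psi\alpha = -q\), which is bijective by \parref{frobenius}. So \(\nu_*\) and
\(\LL_*\nu_*\) are injective on points. They are surjective by
\parref{albanese} and \parref{existence}. Hence \(\nu_*\) and \(\LL_*\) are
bijective, and so is \(\nu^*\LL^*\). In particular, \(\LL^*\) is injective on
points. As \(\PicS\) is dual to \(\Alb_S\),
\[
\dim \PicS = \dim \Alb_S = \dim \Ab_X^2,
\]
so \(\LL^*\) is also surjective. It follows that \(\nu^*\) is bijective too.
\end{proof}

\subsection{Remarks}
Each \(C_i\) has genus \(q(q-1)/2\) and is supersingular by \parref{frobenius}.
So the abelian varieties in Theorem \parref{theorem-isogeny} are supersingular
of dimension \(q(q-1)(q^2+1)/2\). The value \(b_1(S) = q(q-1)(q^2+1)\), an
input to the earlier proofs, is now a consequence. Theorems
\parref{theorem-isogeny} and \parref{theorem-chow} together also show that the
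universal regular homomorphism \(\CH^2(X)_\alg \to \Ab_X^2(\kk)\) is bijective.

The composite of the four arrows is given as \(q^2\) in
\cite[4.7.20]{thesis}, whereas \parref{planes} shows that it is \(-q\). The
discrepancy does not affect the theorem deduced there.

\end{document}
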